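\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} #2\par\noindent\ignorespaces}

\title{A short proof that stable Allen--Cahn solutions with\\ bounded energy density in $\R^4$ are one-dimensional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Florit-Simon and Serra that stable solutions of the Allen--Cahn equation in $\R^4$ with bounded energy density are one-dimensional. The proof follows only the highest and the lowest sheet of one level set, which stability forces to be almost harmonic. It needs no Toda system and no curvature estimates for the transition layers.
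\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Allen--Cahn equation and minimal surfaces}

Let $W(u)=\frac14(1-u^2)^2$. The Allen--Cahn equation
\begin{equation}\label{AC}
\Delta u=W'(u)=u^3-u\qquad\text{in }\R^n
\end{equation}
describes the critical points of the energy $\int P$, where $P:=\frac12|\nabla u|^2+W(u)$. A solution is \emph{stable} if
\begin{equation}\label{stab}
\int|\nabla\xi|^2+W''(u)\xi^2\ge0\qquad\text{for all Lipschitz $\xi$ with compact support.}
\end{equation}
It has \emph{bounded energy density} if $\Lambda:=\sup_{R\ge1}R^{1-n}\int_{B_R}P<\infty$.

Seen from far away, the transition region of such a solution looks like a stable minimal hypersurface. However, several layers may collapse onto the same hypersurface, and necks between them disappear in the limit. Flatness of the limit therefore does not by itself classify the solution.

\subsection{The classification problem}

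Stable solutions with bounded energy density have long been known to be one-dimensional when $n\le3$ \cite{GG98,AC00,AAC01}. By \cite{WW19,CM20}, this classification is the key to curvature estimates for stable phase transitions. We know of three proofs for $n=4$.

\begin{itemize}
\item Florit-Simon and Serra \cite{FS25} gave the first one. They pass to a counterexample of least density and apply the Wang--Wei estimates \cite{WW19} away from a set of bad balls. They then select centers and scales twice, extend the layers across the bad set, run two decay iterations, and conclude with a new monotonicity formula.
\item Liu, Luo, Wang, Wei, Wei and Wu \cite{LLW26b} treat $n\le7$ and general potentials by proving a sheeting theorem. They use Serre's higher integrability for divergence-free tensors, tilt-excess decay with an induction on the multiplicity, and an averaged Toda system. Flatness of the blow-downs comes from \cite{TW12,Wic14}.
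\item The preprint \cite{OAI26} treats $4\le n\le7$ as a step towards removing the energy bound in $\R^7$. For $n=3$ that bound was removed in \cite{LLW26a,CFFFS26}.
\end{itemize}

\subsection{Main result}

We give a new proof of the main theorem of \cite{FS25}.

\begin{theorem}[\textbf{Classification in $\R^4$}]\label{main}
Every stable solution $u:\R^4\to[-1,1]$ of \eqref{AC} with bounded energy density is one of the constants $\pm1$, or equals $\tanh\big((e\cdot x-s_0)/\sqrt2\big)$ for some $e\in\mathbb S^3$ and $s_0\in\R$.
\end{theorem}

The argument is specific to $n=4$ and does not recover the stronger results of \cite{LLW26b,OAI26}. What it offers is economy. We never separate the layers of $u$ or compute their interaction, and we use none of the devices listed above. In particular we use neither \cite{WW19}, nor the Allard-type theorem of \cite{Wan17}, nor the regularity theory of \cite{Wic14}. Apart from textbook elliptic theory and geometric measure theory, the inputs are those stated in Section~\ref{s:lit}.

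\begin{remark}[\textbf{Sources of the ideas}]
The tangential stability inequality is due to Tonegawa \cite{Ton05}. From \cite{FS25} we take its use to reduce to two variables, and the aim of approximating all layers by one affine function. Harmonic approximation of the layers without a prior graphical description is carried out, by other means, in \cite{LLW26b}.

Testing stability with the weight $1-u^2$ goes back, to our knowledge, to Villegas \cite{Vil22}. The functions $z$ and $q$ below, inequality \eqref{qstab}, and a pointwise bound $|\nabla q|\le Cq$ appear in \cite{LZ26}, which follows the framework of \cite{OAI26}. Related estimates are in \cite{LLW26b}.

Cutting a hypersurface along a level set of its tilt is an idea of Schoen and Simon \cite{SS81}. The Hopf-type argument in Section~\ref{s:blow} is in the spirit of \cite{Wic14}. For iterations at intermediate scales, compare \cite{FFS26}.

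The contribution here is Proposition~\ref{p:three}, its direct proof from the two outer sheets, and the observation that it is enough.
\end{remark}

\section{Results quoted from the literature}\label{s:lit}

\begin{theorem}[\textbf{Modica's inequality, \cite{Mod85}}]\label{t:modica}
Bounded entire solutions of \eqref{AC} satisfy $|\nabla u|^2\le2W(u)$.
\end{theorem}

The next two theorems are used only in Section~\ref{s:blow}.

\begin{theorem}[\textbf{Limit interfaces}]\label{t:limit}
Let $\varepsilon_k\to0$, and let $u_k:\R^4\to[-1,1]$ be stable solutions of $\varepsilon_k^2\Delta u_k=W'(u_k)$. Assume that the measures $\mu_k=\big(\frac{\varepsilon_k}2|\nabla u_k|^2+\frac1{\varepsilon_k}W(u_k)\big)dx$ are locally uniformly bounded. Then, along a subsequence:
\begin{enumerate}
\item[(a)] \cite{HT00} The measures $\mu_k/\int_{-1}^1\sqrt{2W}$ converge to the weight of a stationary integral $3$-varifold $V$. For each $b\in(0,1)$, the sets $\{|u_k|\le b\}$ converge to $\spt V$ locally in Hausdorff distance.
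\item[(b)] \cite{Ton05} The regular part of $\spt V$ is a stable minimal hypersurface.
\item[(c)] \cite[Proposition 3.2]{TW12} The set $\spt V$ is not a union of three or more half-hyperplanes with a common boundary.
\end{enumerate}
\end{theorem}

Part (c) does not depend on \cite{Wic14}; it verifies a hypothesis of that paper.

\begin{theorem}[\textbf{Classical facts on minimal hypersurfaces}]\label{t:classical}\leavevmode
\begin{enumerate}
\item[(a)] \cite{All72} If the density of a stationary integral varifold is constant on a relatively open subset of its support, then the support is smooth there.
\item[(b)] \cite{AA76} A stationary integral $1$-varifold in $\mathbb S^2$ is a finite network of geodesic arcs.
\item[(c)] \cite{SSY75} If a smooth, properly embedded, stable minimal hypersurface in $B_1\subset\R^4$ has area at most $A$, then its curvature in $B_{1/2}$ is at most $C(A)$.
\item[(d)] \cite{Alm66,Sim68} A stable minimal hypercone in $\R^4$ which is smooth and embedded away from its vertex is a hyperplane.
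\end{enumerate}
\end{theorem}

\section{The core of the proof}

\subsection{Setting}

Let $u$ be as in Theorem~\ref{main}; it is real analytic. By the strong maximum principle we may assume $|u|<1$. Define $z$, $w$, $q$ and the \emph{transition region} $U$ by
\[
u=\tanh(z/\sqrt2),\qquad w:=1-u^2,\qquad q:=1-|\nabla z|^2,\qquad U:=\{|z|\le2\}.
\]
Modica's inequality says that $0\le q\le1$. Direct computation gives
\begin{equation}\label{basic}
\nabla u=\frac{w\nabla z}{\sqrt2},\qquad \Delta z=-\sqrt2\,uq,\qquad \Delta w=\big(W''(u)+wq\big)w,\qquad \frac{w^2}4\le P\le\frac{w^2}2 .
\end{equation}
Since $|\nabla z|\le1$, the function $w$ is bounded below within any fixed distance of $U$. Interior estimates for the second equation give $|D^2z|\le C$ in $\R^4$.

Positive constants $c,C$ depend only on $\Lambda$. We write $x=(x',x_4)$, and primes mark balls and gradients in $\R^3$. Subscripts on $u$ and $z$ denote derivatives.

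\subsection{Two statements on flatness}

For a closed set $A$, let $\beta_A(x,r)$ be the least width of a slab containing $A\cap B_r(x)$, divided by $r$. We write $\beta=\beta_U$.

\begin{proposition}[\textbf{Improvement of flatness at the middle scale}]\label{p:three}
There is an absolute constant $C_0$ with the following property. For every $L\ge64$ there is $\delta>0$ such that, if $x\in U$, $r>0$ and $\beta(x,Lr)\le\delta$, then
\begin{equation}\label{three}
\beta(x,r)\le\frac{C_0}{L}\Big(\beta(x,r/L)+\beta(x,Lr)\Big)+\frac1{\delta r}.
\end{equation}
\end{proposition}

\begin{proposition}[\textbf{Flatness at infinity}]\label{p:flat}
For $x\in U$ we have $\beta(x,R)\to0$ as $R\to\infty$.
\end{proposition}

Proposition~\ref{p:flat} is known: it follows from the main theorem of \cite{TW12}, which rests on \cite{Wic14}, and Theorem~\ref{t:classical}(d). A reader who accepts this can skip Section~\ref{s:blow}, where we derive it from Proposition~\ref{p:three} instead.

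\subsection{Overview of the argument}

Suppose that, in a ball of radius $R$, the set $U$ lies in a slab of height $h$ with $1\ll h\ll R$. For a function of size $h$ on $B_R'$, the natural size of $\int|\Delta f|$ is $hR$. We take one level set of $z$ and cut away its steep part. Stability gives two bounds:
\begin{itemize}
\item the mean curvature of what remains has $L^1$ norm $O(R)$;
\item the cut has two-dimensional measure $O(h^2+R)$.
\end{itemize}
Both are $o(hR)$. Hence the highest and the lowest sheet are close to ordered harmonic functions. Harnack's inequality bounds the gap between them by the width at a smaller scale, and Taylor's formula bounds their bending by the width at a larger scale. This is \eqref{three}.

Together, the two propositions show that $U\cap B_R$ lies in a slab of width $h\le CR^{1/4}$. Tangential stability bounds a curvature integral over $B_R$ by $Ch^2/R\to0$, and so $u$ depends on at most two variables. In $\R^n$ the last bound would be $Ch^2R^{n-5}$, which is why we need $n=4$.

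\section{Preliminary estimates}

\subsection{Consequences of Modica's inequality}

The tensor $T:=P\,\mathrm{Id}-\nabla u\otimes\nabla u$ is divergence free by \eqref{AC}. Since $|\nabla u|^2\le P$,
\begin{equation}\label{T}
0\le T\le P\,\mathrm{Id},\qquad \operatorname{tr}T\ge3P .
\end{equation}

\begin{lemma}[\textbf{Monotonicity with a convex weight}]\label{l:mono}
If $\psi\ge0$ is convex, then $r^{-3}\int_{B_r(x_0)}\psi P$ is nondecreasing in $r$. In particular, for all $x_0$ and $r$,
\[
\int_{B_r(x_0)}P\le\Lambda r^3\qquad\text{and}\qquad|U\cap B_r(x_0)|\le Cr^3 .
\]
\end{lemma}

\begin{proof}
We may assume that $x_0=0$ and that $\psi$ is smooth. Let $X=\psi x+\frac12(r^2-|x|^2)\nabla\psi$. By \eqref{T} and the symmetry of $T$,
\[
T:DX=\psi\operatorname{tr}T+\tfrac12(r^2-|x|^2)\,T:D^2\psi\ge3\psi P\qquad\text{in }B_r .
\]
The divergence theorem gives $3\int_{B_r}\psi P\le r\int_{\partial B_r}\psi P$, which is the monotonicity. For the last two bounds, take $\psi=1$, compare with large balls centered at the origin, and use $P\ge c$ on $U$.
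\end{proof}

\begin{lemma}[\textbf{Decay and local maximum principle}]\label{l:max}
The set $U$ is nonempty, and $P\le C\exp(-\frac12\dist(\cdot,U))$. Moreover, if $x_0\in U$, $r\ge C$, and $\psi\ge0$ is convex and $2$-Lipschitz, then
\begin{equation}\label{maxp}
\psi(x_0)\le C+\frac C{r^3}\int_{U\cap B_{2r}(x_0)}\psi .
\end{equation}
In particular, $|U\cap B_{2r}(x_0)|\ge cr^3$.
\end{lemma}

\begin{proof}
We have $W''(u)=3u^2-1\ge-1$ everywhere, and $W''(u)\ge1$ outside $U$. So \eqref{basic} gives $-\Delta w+w\le2\cdot\mathbf 1_U$. Let $G>0$ be the fundamental solution of $-\Delta+1$. It satisfies $\int G=1$ and $\int_{\{|y|\ge d\}}G\le C\exp(-d/2)$. Since $w$ is bounded,
\[
0<P\le w/2\le G*\mathbf 1_U .
\]
This proves the first two claims.

Since $P\ge c$ in $B_1(x_0)$, Lemma~\ref{l:mono} gives
\[
c\big(\psi(x_0)-2\big)\le\frac1{r^3}\int_{B_r(x_0)}\psi P\le\frac1{r^3}\int_U\int_{B_r(x_0)}\psi(x)G(x-y)\,dx\,dy .
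\]
The inner integral is at most $\psi(y)+C$. Thus the points $y\in B_{2r}(x_0)$ contribute at most the right side of \eqref{maxp}. The other points contribute at most $Cr(\psi(x_0)+2r)\exp(-r/2)$, which is absorbed for large $r$. The last claim follows by taking $\psi$ to be a large constant.
\end{proof}

\subsection{Stability controls the Modica deficit}

\begin{lemma}[\textbf{$W^{1,1}$ bound for the deficit}]\label{l:q}
For every $x_0$ and every $R\ge1$,
\[
\int_{U\cap B_R(x_0)}q+|\nabla q|\le CR .
\]
\end{lemma}

\begin{proof}
Test \eqref{stab} with $\xi=w\eta$, integrate by parts, and use the equation for $w$. This gives
\begin{equation}\label{qstab}
\int w^3q\,\eta^2\le\int w^2|\nabla\eta|^2 .
\end{equation}
With a standard cutoff and Lemma~\ref{l:mono}, we get $\int_{B_R(x_0)}w^3q\le CR$.

Put $v:=wq\ge0$. The functions $wz_i=\sqrt2\,u_i$ solve $\Delta(wz_i)=W''(u)wz_i$. By \eqref{basic}, this means $w\Delta z_i+2\nabla w\cdot\nabla z_i=-vwz_i$. Multiplying by $-2z_i$ and summing,
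\[
w\Delta q+2\nabla w\cdot\nabla q=2v(w-v)-2w|D^2z|^2 .
\]
Adding $q\Delta w=(2-3w+v)v$, we find
\begin{equation}\label{v}
\Delta v=(2-w-v)v-2w|D^2z|^2\le2v .
\end{equation}
Hence $|\Delta v|\le4v-\Delta v$. Integrating against a cutoff gives $\int_{B_2(y)}|\Delta v|\le C\int_{B_3(y)}v$ for every $y$. The gradient of the Newtonian kernel is locally integrable, so
\[
\int_{B_1(y)}|\nabla v|\le C\int_{B_2(y)}\big(|\Delta v|+v\big)\le C\int_{B_3(y)}v .
\]
If $y\in U$, then $w\ge c$ in $B_3(y)$, and $|\nabla w|\le\sqrt2\,w$. Therefore $\int_{B_1(y)}(q+|\nabla q|)\le C\int_{B_3(y)}w^3q$. Sum over a maximal $1$-separated set of points $y\in U\cap B_R(x_0)$.
\end{proof}

\subsection{Tangential stability in a slab}

For $e\in\mathbb S^3$ let $Y_e:=\nabla u-(e\cdot\nabla u)e$. Set
\[
a_e:=|Y_e|\,\big|D(Y_e/|Y_e|)\big|\quad\text{where }Y_e\ne0,\qquad a_e:=0\quad\text{elsewhere}.
\]
Since $DY_e=0$ almost everywhere on $\{Y_e=0\}$, we have $a_e^2=|DY_e|^2-|\nabla|Y_e||^2$ almost everywhere. For $e=e_4$ we write $Y$ and $a$.

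\begin{lemma}[\textbf{Height controls tilt and tangential curvature}]\label{l:slab}
If $h,R\ge1$ and $U\cap B_{8R}\subset\{|x_4|\le h\}$, then
\[
\int_{B_{3R}}w^2(1-z_4^2)\le Ch^2R,\qquad\int_{B_{2R}}a^2\le C\frac{h^2}R .
\]
\end{lemma}

\begin{proof}
In $B_{4R}$ we have $\dist(x,U)\ge|x_4|-h$. So Lemmas~\ref{l:mono} and~\ref{l:max} give $\int_{B_{4R}}x_4^2P\le Ch^2R^3$. Test $\dv T=0$ with $x_4\eta^2e_4$, as in \cite{Wan17}. By \eqref{T} and the Cauchy--Schwarz inequality for the form $T$,
\[
\int T_{44}\eta^2=-2\int x_4\eta\,T(e_4,\nabla\eta)\le2\Big(\int T_{44}\eta^2\Big)^{1/2}\Big(\int x_4^2P|\nabla\eta|^2\Big)^{1/2}.
\]
Since $T_{44}=\frac14w^2(1+|\nabla z|^2-2z_4^2)\ge\frac14w^2(1-z_4^2)$, a standard cutoff gives the first bound.

Next, multiply $\Delta Y=W''(u)Y$ by $Y\eta^2$ and integrate by parts. Subtracting the result from \eqref{stab} with $\xi=|Y|\eta$ gives Tonegawa's inequality
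\[
\int a^2\eta^2\le\int|Y|^2|\nabla\eta|^2 .
\]
The second bound follows, because $|Y|^2=\frac12w^2|\nabla'z|^2\le\frac12w^2(1-z_4^2)$.
\end{proof}

\begin{lemma}[\textbf{The deficit supplies the missing curvature}]\label{l:hess}
Let $H=\dv(\nabla z/|\nabla z|)$ be the mean curvature of the level sets. Almost everywhere in $U\cap\{|\nabla z|\ge\frac12\}$,
\[
|H|\le C(q+|\nabla q|),\qquad|D^2z|\le C(a+q+|\nabla q|).
\]
\end{lemma}

\begin{proof}
Let $\nu=\nabla z/|\nabla z|$. Then $|D^2z\,\nu|\le|\nabla q|$ and $|\Delta z|\le\sqrt2\,q$. This bounds $H=(\Delta z-\nu\cdot D^2z\,\nu)/|\nabla z|$.

Rotate the first three axes so that $z_2=z_3=0$ at the given point. If $Y\ne0$ or $DY=0$ there, which is the case almost everywhere, then
\[
a^2=|\nabla u_2|^2+|\nabla u_3|^2=\tfrac12w^2\big(|\nabla z_2|^2+|\nabla z_3|^2\big).
\]
So we control $D^2z$ applied to the orthonormal vectors $\nu,e_2,e_3$. By symmetry only one diagonal entry remains, and the trace controls it.
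\end{proof}

\section{The outer sheets -- Proof of Proposition \ref{p:three}}

\subsection{Graphical decomposition of one level set}

Assume that
\begin{equation}\label{slab}
0\in U,\qquad U\cap B_{8R}\subset\{|x_4|\le h\},\qquad1\le h\le R/2 .
\end{equation}
Let $\cC:=B_R'\times(-R,R)\subset B_{2R}$ and $\pi(x):=x'$.

\begin{lemma}[\textbf{A good level and a short cut}]\label{l:level}
There are $t\in(-1,1)$ and $s\in(\frac12,\frac34)$ such that
\[
\Sigma:=\cC\cap\{z=t,\ |z_4|>s\}
\]
is a smooth hypersurface with smooth boundary $\Gamma:=\cC\cap\{z=t,\ |z_4|=s\}$ in $\cC$, and
\begin{equation}\label{level}
\cH^3(\Sigma)\le CR^3,\qquad\int_\Sigma|\nabla'z|^2\le Ch^2R,\qquad\int_\Sigma|H|\le CR,\qquad\cH^2(\Gamma)\le C(h^2+R).
\end{equation}
\end{lemma}

\begin{proof}
By the coarea formula and $|\nabla z|\le1$, the first three bounds hold on average in $(t,s)$. They follow from Lemma~\ref{l:mono}, from Lemma~\ref{l:slab}, and from Lemmas~\ref{l:q} and~\ref{l:hess}, respectively.

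For the fourth, let $Z:=\cC\cap U\cap\{\frac12\le|z_4|\le\frac34\}$. Lemma~\ref{l:slab} gives $|Z|\le Ch^2R$. Apply the coarea formula to the map $(z,z_4)$, and then Lemmas~\ref{l:hess}, \ref{l:q} and~\ref{l:slab}:
\[
\iint\cH^2(\Gamma)\,dt\,ds\le\int_Z|D^2z|\le C|Z|^{1/2}\Big(\int_{B_{2R}}a^2\Big)^{1/2}+CR\le C(h^2+R).
\]
By Chebyshev's inequality and Sard's theorem, we can choose $(t,s)$ so that all four bounds hold and $(t,\pm s)$ are regular values of $(z,z_4)$.
\end{proof}

The set $\Sigma\cup\Gamma$ is relatively closed in $B_R'\times[-h,h]$. Hence $\pi:\Sigma\cup\Gamma\to B_R'$ is proper, and it is a local diffeomorphism on $\Sigma$. It follows that $\pi(\Gamma)$ is relatively closed. Near each $x'\in B_R'\setminus\pi(\Gamma)$, the hypersurface $\Sigma$ consists of a finite number $N(x')$ of disjoint smooth graphs.

Let $f^+$ be the highest of these graphs and $f^-$ the lowest, with $f^\pm:=0$ where $N=0$. These functions are smooth off $\pi(\Gamma)$ and bounded by $h$. Where $N\ge1$, their slopes are at most $2|\nabla'z|$.

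\subsection{Harmonic approximation}

In this subsection we consider a sequence of translated and rotated copies of $u$ which satisfy \eqref{slab} with
\begin{equation}\label{regime}
h\to\infty,\qquad h/R\to0 .
\end{equation}
We omit the index and pass to subsequences freely. For $y\in B_1'$, put $F^\pm(y):=f^\pm(Ry)/h$ and $\widetilde N(y):=N(Ry)$.

\begin{lemma}[\textbf{The outer sheets become harmonic}]\label{l:harm}
In $L^1(B_1')$, the functions $\widetilde N$ converge to a constant $N_0$, and $F^\pm$ converge to harmonic functions $g^\pm$ with $-1\le g^-\le g^+\le1$.
\end{lemma}

\begin{proof}
\step1{The number of sheets.}
Orient $\Sigma$ by $\pi$. For a smooth $2$-form $\alpha$ with compact support in $B_R'$, Stokes' theorem gives $\int N\,d\alpha=\int_\Gamma\pi^*\alpha$. By \eqref{level}, the total variation of $\widetilde N$ is at most $R^{-2}\cH^2(\Gamma)\to0$. Also $\int\widetilde N\le R^{-3}\cH^3(\Sigma)\le C$. The Poincar\'e inequality gives the first claim.

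\step2{Integration by parts across the cut.}
Let $K:=\pi(\Gamma)/R$. Let $X$ be a bounded vector field which is smooth in $B_1'\setminus K$ and has integrable divergence there. Then, for $\phi\in C_c^\infty(B_1')$,
\begin{equation}\label{ibp}
\Big|\int_{B_1'\setminus K}X\cdot\nabla\phi+\phi\dv X\Big|\le C\|X\|_\infty\|\phi\|_\infty\cH^2(K).
\end{equation}
Indeed, cover the compact set $K\cap\spt\phi$ by finitely many balls of radii $r_j<\tau$ with $\sum r_j^2\le C\cH^2(K)+\tau$. Take a Lipschitz cutoff $0\le\chi\le1$ which vanishes on these balls, equals $1$ outside their doubles, and satisfies $\int|\nabla\chi|\le C\sum r_j^2$. Let $\tau\to0$ in the identity $\int\dv(\chi\phi X)=0$.

\step3{The limit equation.}
Let $F$ be either of $F^\pm$, and let $\nabla F$ be its classical gradient off $K$. Put
\[
X:=\frac{\nabla F}{\sqrt{1+(h/R)^2|\nabla F|^2}} .
\]
Then $|X|\le R/h$ and $|X-\nabla F|\le(h/R)|\nabla F|^2$. Where $N\ge1$, we have $|\dv X|=(R^2/h)|H|$, with $H$ evaluated on the sheet. Rescaling \eqref{level}, we obtain
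\[
\int_{B_1'\setminus K}|\nabla F|^2\le C,\qquad\int_{B_1'\setminus K}|\dv X|\le\frac Ch,\qquad\frac Rh\,\cH^2(K)\le C\Big(\frac hR+\frac1h\Big).
\]
By \eqref{ibp} for the fields $Fe_i$, the functions $F$ are bounded in $BV(B_1')$. So a subsequence converges in $L^1$. Applying \eqref{ibp} to $Fe_i$ and then to $X$, and using \eqref{regime}, we get
\[
\int F\Delta\phi=-\int\nabla F\cdot\nabla\phi+o(1)=-\int X\cdot\nabla\phi+o(1)=o(1).
\]
The limit is therefore harmonic.
\end{proof}

\begin{lemma}[\textbf{The outer sheets trap the transition region}]\label{l:trap}
We have $N_0\ge1$. Moreover, let $0<\rho\le\frac18$, and let $\ell^\pm$ be affine functions with $\ell^-\le g^-\le g^+\le\ell^+$ in $B_{3\rho}'$. Then
\[
\ell^-(x'/R)-o(1)\le\frac{x_4}h\le\ell^+(x'/R)+o(1)\qquad\text{uniformly for }x\in U\cap B_{\rho R}.
\]
\end{lemma}

\begin{proof}
Let $E$ be the set of points $x\in U\cap B_{R/2}$ such that $|z_4|\le\frac34$ somewhere on the segment $x+[-4,4]e_4$. Since $|D^2z|\le C$, for $x\in E$ the integral of $w^2(1-z_4^2)$ over $x+[-5,5]e_4$ is at least $c$. By Fubini's theorem and Lemma~\ref{l:slab},
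\[
|E|\le Ch^2R=o(R^3).
\]
If $x\in(U\cap B_{R/2})\setminus E$, then along the segment $x+[-4,4]e_4$ the function $z$ takes every value in $[-1,1]$, with $|z_4|>s$. So the segment meets $\Sigma$. Thus, above almost every $x'$, these points fill a set of length at most $8N(x')$, and they satisfy $x_4\le f^+(x')+4$.

It follows that $|U\cap B_{R/2}|\le8\int N+o(R^3)$. Lemma~\ref{l:max} then gives $N_0>0$. As $N$ takes integer values, $N_0\ge1$.

Now let $\psi(x):=\big(x_4-h\ell^+(x'/R)\big)_+$. This function is convex and, far enough along the sequence, $2$-Lipschitz. It is $O(h)$ on $U\cap B_{R/2}$. Therefore
\[
\frac1{hR^3}\int_{U\cap B_{3\rho R}}\psi\le O\Big(\frac{|E|}{R^3}\Big)+8\int_{B_{3\rho}'}\widetilde N\Big((F^+-\ell^+)_++\frac4h\Big).
\]
The right side tends to zero, because $\widetilde N$ converges in $L^1$, while $(F^+-\ell^+)_+$ is bounded and tends to zero in $L^1(B'_{3\rho})$. By \eqref{maxp} with $r=\rho R$, we get $\psi=o(h)$ uniformly on $U\cap B_{\rho R}$. The lower bound is symmetric.
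\end{proof}

\subsection{Improvement of flatness}

\begin{proof}[Proof of Proposition~\ref{p:three}]
Fix $L\ge64$. Suppose that for every $k$ the statement with $\delta=1/k$ fails at some $x_k\in U$ and $r=r_k$. Let $\omega(\sigma):=\sigma\beta(x_k,\sigma)$ be the width at scale $\sigma$, which is nondecreasing in $\sigma$. Put
\[
h:=\omega(Lr),\qquad R:=Lr/8,\qquad\rho:=8/L,
\]
so that $r=\rho R$. The failure of the statement means that $h/R\le8/k$ and
\begin{equation}\label{fail}
h\ge\omega(r)>C_0\,\omega(r/L)+C_0L^{-2}h+k .
\end{equation}
After moving $x_k$ to the origin and rotating, \eqref{slab} and \eqref{regime} hold. Let $d:=g^+(0)-g^-(0)$.

\step1{The width at scale $r$.}
Let $\ell$ be the first order Taylor polynomial of $g^+$ at $0$. In $B_{3\rho}'\subset B_{1/2}'$ we have $|g^+-\ell|\le C\rho^2$ by interior estimates, and $0\le g^+-g^-\le Cd$ by Harnack's inequality. These constants are absolute. Lemma~\ref{l:trap}, with $\ell^\pm=\ell\pm2C(d+\rho^2)$, gives an absolute constant $C_1$ such that
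\[
\omega(r)\le\big(C_1d+C_1\rho^2+o(1)\big)h .
\]

\step2{The width at scale $r/L$.}
Let $e$ be the unit normal of an optimal slab for $U\cap B_{r/L}$. This slab contains $0$ and has width $\omega(r/L)\le h$. It also contains the points $(x',f^\pm(x'))$ whenever $x'\in B'_{r/(2L)}$ and $N(x')\ge1$.

Since $N_0\ge1$, it follows that $|e'\cdot x'|\le2h=o(r)$ on $B'_{r/(2L)}$ outside a set of measure $o(r^3)$. Hence $e'\to0$. For large $k$ we thus have $f^+-f^-\le2\omega(r/L)$ almost everywhere in $B'_{r/(2L)}$. Averaging over this ball and using the mean value property of $g^+-g^-$, we get
\[
d\le2\omega(r/L)/h+o(1).
\]

Together, the two steps give $\omega(r)\le2C_1\,\omega(r/L)+(64C_1+o(1))L^{-2}h$. This contradicts \eqref{fail} if $C_0=65C_1$.
\end{proof}

From now on we fix $L\ge64$ so large that
\begin{equation}\label{L}
2C_0/L\le\tfrac12L^{-3/4},
\end{equation}
and we fix the corresponding $\delta$.

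\section{Blow-downs -- Proof of Proposition \ref{p:flat}}\label{s:blow}

Let $\cV$ be the class of varifolds obtained in Theorem~\ref{t:limit} from sequences $u(x_k+R_k\,\cdot\,)$ with $R_k\to\infty$. Lemma~\ref{l:mono} provides the energy bound. The class $\cV$ is invariant under translations and dilations, and it is closed under limits by a diagonal argument.

Translate so that the point $x\in U$ in the statement is the origin. Let $V\in\cV$ be a limit of $u(R_k\,\cdot\,)$, with support $M$ and density $\Theta$. By Lemma~\ref{l:mono}, the density ratios of $V$ at the origin are constant and positive, so $V$ is a cone. Since $U/R_k\to M$, it suffices to show that $M$ is a hyperplane. By Theorems~\ref{t:limit}(b) and~\ref{t:classical}(d), we only have to show that $M\setminus\{0\}$ is smooth.

\step1{Blow-ups away from the vertex are hyperplanes.}
Let $x_0\in M\setminus\{0\}$. Suppose that $x_j\to x_0$, $\Theta(x_j)\ge\Theta(x_0)$ and $r_j\to0$. We claim that every subsequential limit $V'$ of $(V-x_j)/r_j$ is a hyperplane with multiplicity $\Theta(x_0)$.

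By monotonicity, all density ratios of $V'$ at the origin equal $\Theta(x_0)$. So $V'$ is a cone. It is invariant in the direction $x_0$, because $V$ is a cone. By Theorem~\ref{t:classical}(b), $V'$ is the product of a line with the cone over a geodesic network in $\mathbb S^2$. If three or more arcs met at a point, a tangent cone of $V'$ would belong to $\cV$ and contradict Theorem~\ref{t:limit}(c). So the network consists of disjoint great circles, and hence of only one. This proves the claim. In particular, $\Theta$ takes integer values on $M\setminus\{0\}$.

\step2{Decay of flatness.}
For $x\in M$ put $\Psi(x,r):=\sup_{\sigma<r}\beta_M(x,\sigma)$. Choose $p_k\in U$ with $p_k/R_k\to x$. By Hausdorff convergence, for $\sigma<r$ we have
\[
\beta_M(x,\sigma)\le\liminf_k\beta(p_k,R_k\sigma),\qquad\limsup_k\beta(p_k,R_k\sigma)\le\Psi(x,r).
\]
The last term of \eqref{three} disappears in the limit. By \eqref{L}, we get $\Psi(x,r)\le L^{-3/4}\Psi(x,Lr)$ whenever $\Psi(x,Lr)<\delta$. Iterating,
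\begin{equation}\label{decay}
\Psi(x,r)\le C\,\Psi(x,\rho)\,(r/\rho)^{3/4}\qquad\text{for }r\le\rho,\quad\text{provided }\Psi(x,\rho)<\delta .
\end{equation}

\step3{Choice of a point.}
Suppose that $M\setminus\{0\}$ has singular points. Let $x_0$ be one whose density $\theta$ is least. The set $S:=\{\Theta\ge\theta\}$ is closed and contains the vertex, and $M\setminus S$ is smooth. Near $x_0$ we have $\Theta\le\theta$, by upper semicontinuity and integrality. So Theorem~\ref{t:classical}(a) gives points $y_j\in M\setminus S$ with $y_j\to x_0$. Let $x_j$ be a point of $S$ nearest to $y_j$, and let $\rho_j:=|x_j-y_j|\to0$.

By Step 1, $\epsilon_j:=\Psi(x_j,4\rho_j)\to0$. Also by Step 1, for large $j$ and all $r\le4\rho_j$, the set $M\cap B_r(x_j)$ is within Hausdorff distance $r/100$ of a three-dimensional disc of radius $r$ centered at $x_j$. Hence, by \eqref{decay}, the optimal slabs at radii $r\le2\rho_j$ and $r/2$ form an angle at most $C\epsilon_j(r/\rho_j)^{3/4}$. Summing over dyadic radii, we find a hyperplane $\Pi$ through $x_j$ such that
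\begin{equation}\label{cusp}
\dist(y,\Pi)\le C\epsilon_j\rho_j^{-3/4}|y-x_j|^{7/4}\qquad\text{for }y\in M\cap B_{2\rho_j}(x_j).
\end{equation}
Fix $j$ so large that this gives $\dist(y_j,\Pi)\le\rho_j/2$. Then $\Pi$ is transversal at $x_j$ to the boundary of $B:=B_{\rho_j}(y_j)$. Inside $B$, the set $M$ is smooth and stable, and its multiplicity is less than $\theta$.

\step4{A Hopf-type contradiction.}
Choose coordinates with origin at $x_j$ in which $\Pi=\{x_4=0\}$ and the balls $B/r$ converge, as $r\to0$, to a half-space meeting $\Pi$ in $\Pi^+:=\Pi\cap\{x_1>0\}$. By Step 1 and \eqref{cusp}, $V/r$ converges to $\Pi$ with multiplicity at least $\theta$. By Theorem~\ref{t:classical}(c), near any compact subset of $\Pi^+$ the set $M/r$ consists, for small $r$, of disjoint minimal graphs converging smoothly to $\Pi$. Each has multiplicity less than $\theta$, so there are at least two of them.

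Let $D(x')>0$ be the difference between the highest and the lowest graph, at the original scale. The functions $D(r\,\cdot\,)/D(re_1)$ solve linear elliptic equations whose coefficients converge to those of the Laplacian. By Harnack's inequality, any sequence $r\to0$ has a subsequence along which they converge to a positive harmonic function $g$ on $\Pi^+$ with $g(e_1)=1$. The Poisson representation shows that $g(te_1)/t$ is nonincreasing, so $g(e_1/2)\ge\frac12$.

Consequently $D(re_1/2)\ge\frac13D(re_1)$ for all small $r$. But \eqref{cusp} gives $D(re_1)=O(r^{7/4})$, and $2^{7/4}>3$. This contradiction shows that $M\setminus\{0\}$ is smooth.\qed

\section{Conclusion -- Proof of Theorem \ref{main}}

By Lemma~\ref{l:max} we may assume that $0\in U$.

\step1{The transition region has width $O(R^{1/4})$.}
Let $\Phi(r):=\sup_{\sigma\ge r}\beta(0,\sigma)\le2$. By Proposition~\ref{p:flat}, there is $r_1\ge1$ with $\Phi(r_1)\le\delta$. Proposition~\ref{p:three} and \eqref{L} give
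\[
\Phi(r)\le\tfrac12L^{-3/4}\Phi(r/L)+\frac1{\delta r}\qquad\text{for }r\ge r_1 .
\]
Thus $m(r):=r^{3/4}\Phi(r)$ satisfies $m(r)\le\frac12m(r/L)+1/\delta$ for $r\ge r_1$. It is bounded on $(0,r_1]$, and hence on $(0,\infty)$. So there is a constant $A\ge1$ such that, for each $R\ge1$ and some $e_R\in\mathbb S^3$,
\[
U\cap B_{8R}\subset\{|e_R\cdot x|\le AR^{1/4}\}.
\]

\step2{Reduction to two variables.}
Lemma~\ref{l:slab} gives
\[
\int_{B_{2R}}a_{e_R}^2\le CA^2R^{-1/2}\to0 .
\]
Along a sequence $R\to\infty$ we have $e_R\to e$, and then $a_{e_R}\to a_e$ pointwise on $\{Y_e\ne0\}$. By Fatou's lemma, $a_e\equiv0$. Hence either $Y_e\equiv0$, or $Y_e$ has a constant direction in some ball. In both cases, two independent directional derivatives of $u$ vanish in a ball, and so everywhere by analyticity. After a rotation, $u=u(x_1,x_2)$.

\step3{The profile.}
In \eqref{qstab} take $\eta=\zeta(x_1,x_2)\,\chi(x_3/R,x_4/R)$, where $\chi$ is a fixed cutoff. Divide by $R^2$ and let $R\to\infty$. Since $w\le1$, we obtain
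\[
\int_{\R^2}w^3q\,\zeta^2\le\int_{\R^2}|\nabla\zeta|^2\qquad\text{for all }\zeta\in C_c^1(\R^2).
\]
Logarithmic cutoffs give $q\equiv0$. Then \eqref{v} gives $D^2z\equiv0$. So $z$ is affine with $|\nabla z|=1$, and $u=\tanh(z/\sqrt2)$ has the stated form.\qed

\end{document}
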